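\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}

\title{Sharp asymptotics for the fields needed to realise\\ matroids and polytopes}
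\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rado showed that every realisable matroid can be realised over a finite field. Bell, Funk, Kim and Mayhew asked how large this field must be for a matroid on $n$ elements, and placed the answer $f(n)$ between a single and a triple exponential. We prove that $\log\log f(n)=(\frac14+o(1))\,n^2\log n$. More generally, in each characteristic, we show that the largest extension degree needed for a matroid of rank $r$ and corank $s$ is $\min(r,s)^{(1+o(1))rs}$ as $r,s\to\infty$. On a logarithmic scale, this is the degree of the Grassmannian.

We also determine how far from rational a convex polytope can be: the largest degree of a number field needed to realise a polytope with $n$ vertices is $n^{(1/4+o(1))n^2}$. Our lower bounds use induced matchings and high-rate locally correctable codes to encode a tower of radical extensions in the minors of a matrix, with one step of the tower for almost every entry.
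\end{abstract}

\section{Introduction}

A matroid can force its coordinates to lie in a large field. This was observed by Mac Lane \cite{maclane}, who encoded polynomial equations in configurations of points and lines. In the other direction, Rado \cite{rado} proved that a matroid which is realisable over some field is realisable over a finite extension of its prime field, and also over a finite field. Bell, Funk, Kim and Mayhew \cite{bfkm} posed the problem of making Rado's theorems quantitative.

\begin{definition}
For a realisable matroid $M$, let $f(M)$ be the least order of a field over which $M$ is realisable. We write $f(n)$ for the maximum of $f(M)$ over all realisable matroids on $n$ elements, and $f(n,r)$ for the maximum over those of rank $r$.

Similarly, let $p$ be a prime or zero. If $M$ is realisable in characteristic $p$, let $\delta_p(M)$ be the least degree, over the prime field, of a field of characteristic $p$ over which it is realisable. We write $\delta_p(n,r)$ for the maximum of $\delta_p(M)$ over all such matroids of rank $r$ on $n$ elements.
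\end{definition}

All logarithms are to base $2$. It is shown in \cite{bfkm} that $\log\log\log f(n)\le n^3$, while the lower bound given there is exponential in $n$. Repeated squaring is a familiar source of large examples. It yields order types that need doubly exponential coordinates \cite{gps}, and it yields matroids on $n$ elements that need number fields of degree $2^{\Omega(n)}$; see \cite[Corollary~12]{sparse}. Doubly exponential alphabets also occur in network coding \cite{lehman}.

Convex polytopes display the same behaviour. Perles found a polytope with $12$ vertices that has no rational realisation \cite[\S5.5]{grunbaum}. By the universality theorems of Mn\"ev \cite{mnev} and Richter-Gebert \cite{rg}, no single number field suffices for all polytopes, even in dimension four. We refer to \cite{ziegler} for a survey.

\begin{definition}
For a polytope $P$, let $\delta(P)$ be the least degree of a real number field $K$ such that $P$ is combinatorially equivalent to a polytope whose vertices have coordinates in $K$. We write $\delta_{\mathrm{pol}}(n)$ for the maximum of $\delta(P)$ over all polytopes with $n$ vertices, in any dimension.
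\end{definition}

\subsection{Our contribution}

We determine the leading term in the growth of each of these functions. Throughout, we put
\[
s=n-r\qquad\text{and}\qquad \mu=\min(r,s).
\]

\subsubsection{The smallest finite field}

Our first result gives an asymptotic solution to the problem of Bell, Funk, Kim and Mayhew on the order of the field.

\begin{introthm}[Order of the smallest field]\label{thm:A}
As $\mu\to\infty$, we have $\log\log f(n,r)=(1+o(1))\,rs\log\mu$. Moreover,
\[
\log\log f(n)=\Big(\frac14+o(1)\Big)\,n^2\log n .
\]
\end{introthm}

\subsubsection{Extension degrees in a prescribed characteristic}

The same quantity governs every characteristic separately.

\begin{introthm}[Degree of the smallest extension]\label{thm:B}
Let $p$ be a fixed prime or zero. As $\mu\to\infty$, we have
\[
\log\delta_p(n,r)=(1+o(1))\,rs\log\mu .
\]
For $p=0$, the lower bound is attained by matroids that are realisable over $\RR$.
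\end{introthm}

By the hook length formula, the logarithm of the degree of the Grassmannian $\mathrm{Gr}(r,n)$ is $rs\log\mu+O(rs)$. Thus, on this scale, setting Pl\"ucker coordinates to zero already produces points of the largest degree permitted by B\'ezout's theorem. As a consequence, we also determine on this scale the largest number of irreducible components of a matroid realisation space (Corollary~\ref{cor:components}).

The difficulty in the lower bounds is that minors are multilinear. A realisation is described by an $r\times s$ matrix, and almost every entry has to contribute a factor $\mu^{1-o(1)}$ to the degree. We therefore cannot form a power $y^d$ by keeping $d$ copies of $y$. Equations between monomials are not enough either: by Hadamard's inequality, multilinear binomials of degree at most $\mu$ have at most $(2\mu)^{rs/2}$ isolated zeros with non-zero coordinates, which gives only half of the required exponent.

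Instead, we store the unknowns in a linear code of rate $1-o(1)$ in which each symbol can be recovered from many disjoint sets of other symbols. The product of $d$ such recoveries is multilinear, and equals $y^d$ on the code. The code is due to Guo, Kopparty and Sudan \cite{gks}. To turn these products into minors of a single matrix, we use the dense Ruzsa--Szemer\'edi graphs of Alon, Moitra and Sudakov \cite{ams}, together with Bene\v{s} networks \cite{benes}.

\subsubsection{Non-rational polytopes}

The Lawrence construction (see \cite{ziegler}) turns a real matroid into a polytope, but it doubles the number of points, and so loses a factor of four in the exponent. We show that for our matroids only $o(n)$ points need to be doubled.

\begin{introthm}[Algebraic degree of polytopes]\label{thm:C}
We have
\[
\log\delta_{\mathrm{pol}}(n)=\Big(\frac14+o(1)\Big)\,n^2\log n .
\]
\end{introthm}

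\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes terminology and collects the combinatorial tools. The upper bounds are proved in Section~\ref{sec:upper}. In Section~\ref{sec:minors}, we show that a small border of constants makes many polynomials appear as minors. In Section~\ref{sec:tower}, we construct the extremal matroids and prove Theorems~\ref{thm:A} and~\ref{thm:B}. Polytopes and Theorem~\ref{thm:C} are treated in Section~\ref{sec:polytopes}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Realisations and templates}

We follow \cite{oxley} for matroid terminology. For an $r\times s$ matrix $A$ over a field, let $M(A)$ be the column matroid of $(I_r\mid A)$. Once a basis has been fixed, row operations bring any realisation of a matroid to this form. We have $M(A)=M(A')$ if and only if the same minors vanish in $A$ and in $A'$.

\begin{definition}
A \emph{template} is a matrix $T$ whose entries are zeros, ones and distinct variables, and whose first row and first column consist of ones. A \emph{system of minors} of $T$ is a set $\Ecal$ of integer polynomials, each of which is a minor of $T$ up to sign.
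\end{definition}

\begin{lemma}\label{lem:force}
Let $\Ecal$ be a system of minors of a template $T$. Let $A'$ be a matrix of the same size over a field $K$ such that:
\begin{enumerate}[label=(\roman*),noitemsep]
\item the first row and the first column of $A'$ have no zero entry;
\item $A'_{ij}=0$ whenever $T_{ij}=0$, and $A'_{11}A'_{ij}=A'_{i1}A'_{1j}$ whenever $T_{ij}=1$;
\item for each $\Phi\in\Ecal$, there are index sets $I,J$ with $\det T_{I,J}=\pm\Phi$ and $\det A'_{I,J}=0$.
\end{enumerate}
Then $\Ecal$ has a zero over $K$. In particular, if $\xi$ is a zero of $\Ecal$ over any field and $M(T(\xi))$ is realisable over $K$, then $\Ecal$ has a zero over $K$.
\end{lemma}

\begin{proof}
By (i), we can scale the rows and columns of $A'$ so that its first row and column consist of ones. This preserves (ii) and (iii). By (ii), the scaled matrix is $T(\xi')$ for some point $\xi'$ over $K$, and by (iii) this point is a zero of $\Ecal$. For the last statement, any matrix with the same vanishing minors as $T(\xi)$ satisfies (i)--(iii).
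\end{proof}

\subsection{Induced matchings and permutation networks}

A \emph{diagonal} of a matrix is a set of non-zero entries, lying in distinct rows and columns, such that the submatrix formed by these rows and columns has no other non-zero entry. Subsets of diagonals are diagonals. An induced matching with $j$ edges in a graph gives a diagonal with $2j$ entries in its adjacency matrix.

\begin{theorem}[Alon, Moitra and Sudakov {\cite[\S2.1]{ams}}]\label{thm:ams}
For every $\varepsilon>0$ there is an integer $C\ge2$ with the following property. As $k\to\infty$ through the powers of $C$, there are graphs with $k$ vertices and $(\frac12-o(1))k^2$ edges whose edge sets can be partitioned into at most $k^{1+\varepsilon}$ induced matchings.
\end{theorem}

\begin{theorem}[Bene\v{s} \cite{benes}]\label{thm:benes}
For every $k\ge 2$ there is an acyclic digraph with $O(k\log k)$ vertices and arcs, with $k$ numbered sources (the inputs) and $k$ numbered sinks (the outputs), such that for every permutation $\pi$ of $[k]$ there are vertex-disjoint paths from input $i$ to output $\pi(i)$, for $i\in[k]$.
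\end{theorem}

\subsection{The code of line sums}

Let $q$ be a power of a prime $p$, and let $t\ge2$. We write $\mathcal{C}(t,q)$ for the space of functions $\FF_q^t\to\FF_p$ that sum to zero on every affine line. The value of such a function at a point $P$ can be recovered from the remaining points of any line through $P$. This gives $(q^t-1)/(q-1)>q^{t-1}$ disjoint ways to recover it. The next lemma is due to Guo, Kopparty and Sudan \cite{gks}; we include a version of their argument.

\begin{lemma}\label{lem:code}
For fixed $p$ and $t$, we have $\dim\mathcal{C}(t,q)=(1-o(1))\,q^t$ as $q\to\infty$.
\end{lemma}

\begin{proof}
The dimension is unchanged if we allow values in $\FF_q$. Write $q=p^a$ and fix $b$ with $p^b\ge t$. Call $\alpha\in\{0,\dots,q-1\}^t$ \emph{good} if, among the $a$ digit positions in base $p$, there are $b$ consecutive ones in which every $\alpha_i$ has digit zero. The proportion of vectors that are not good is at most $(1-p^{-bt})^{\lfloor a/b\rfloor}=o(1)$. The monomials $x^\alpha$ are linearly independent as functions, so it suffices to show that $x^\alpha$ sums to zero on every line when $\alpha$ is good.

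By Lucas' theorem, the restriction of $x^\alpha$ to a line with parameter $\theta$ is a linear combination of powers $\theta^{\beta_1+\dots+\beta_t}$, where each digit of $\beta_i$ is at most the corresponding digit of $\alpha_i$. The sum of $\theta^j$ over $\FF_q$ vanishes unless $j$ is a positive multiple of $q-1$. Suppose that $\beta\neq0$. Multiplication by $p$ modulo $q-1$ shifts digits cyclically, so there is a power $p^c$ such that $p^c\beta_i\equiv\beta_i'\pmod{q-1}$ for all $i$, where $0\le\beta'_i\le q/p^b-1$ and $\beta'\ne0$. Then $0<\sum_i\beta_i'\le q-t<q-1$. Hence $\sum_i\beta_i$ is not divisible by $q-1$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

The bounds in this section are of B\'ezout type; see \cite{dks} for general arithmetic results of this kind. We need to bound the product of the extension degree and the logarithm of the characteristic, since bounding the two separately would double the exponent. We do this by counting polynomials, in the spirit of Nelson's argument for zero-patterns \cite{nelson}.

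\subsection{Components of the realisation scheme}

Let $M$ be a matroid of rank $r$ on $n$ elements with $\mu\ge1$, and fix a basis. Let $X$ be an $r\times s$ matrix of variables, and let $g$ be the product of the minors of $X$ that correspond to bases of $M$. Let $\Fcal$ consist of the remaining minors and the polynomial $wg-1$, where $w$ is a new variable. Then $M$ is realisable over $K$ if and only if $\Fcal$ has a zero over $K$. We denote the variables by $x=(x_1,\dots,x_\nu)$, where $\nu=rs+1$.

Give each minor the \emph{weight} $\mu$, and give $wg-1$ the weight $\omega_0=\mu2^n+1$. A member of $\Fcal$ of weight $\omega$ has degree at most $\omega$, and the absolute values of its coefficients sum to at most $n^\omega$. The product of the weights of at most $\nu+1$ distinct members of $\Fcal$ is at most
\[
D:=\mu^{\nu}\omega_0,\qquad\text{where}\quad \log D=rs\log\mu+O(n).
\]

Let $\Lambda$ be $\ZZ$ or $\FF_p$, and let $\pp$ be a prime ideal of $\Lambda[x]$ that is minimal over $\Fcal$. Let $L$ be the fraction field of $\Lambda[x]/\pp$, and let $\Bbbk$ be its prime field. Choose a transcendence basis $z=(z_1,\dots,z_\tau)$ of $L$ over $\Bbbk$ among the variables, and put $e=[L:\Bbbk(z)]$. The height $h$ of $\pp$ is $\nu-\tau$ if $\Lambda$ and $L$ have the same characteristic, and $\nu+1-\tau$ otherwise.

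\begin{lemma}\label{lem:chain}
There are distinct $F_1,\dots,F_h\in\Fcal$ with the following property. If $\sum_{b}c_bF^b=0$, where $F^b=F_1^{b_1}\cdots F_h^{b_h}$ and the $c_b\in\Lambda[x]$ are not all zero, then some non-zero $c_b$ lies in $\pp$.
\end{lemma}

\begin{proof}
Put $\pp_0=0$. While $\pp_{i-1}\ne\pp$, choose $F_i\in\Fcal\setminus\pp_{i-1}$ and a prime $\pp_i\subseteq\pp$ that is minimal over $\pp_{i-1}+(F_i)$. By the principal ideal theorem, this produces a saturated chain. Since $\Lambda[x]$ is catenary, the chain ends with $\pp_h=\pp$.

Let $b^*$ be the lexicographically least index with $c_{b^*}\ne0$. We claim that, for $0\le i\le h$,
\[
\sum_{b\,:\,b_1=b_1^*,\dots,b_i=b_i^*}c_b\,F_{i+1}^{b_{i+1}}\cdots F_h^{b_h}\in\pp_i .
\]
This holds for $i=0$. To pass from $i-1$ to $i$, cancel the common factor $F_i^{b_i^*}$ in the domain $\Lambda[x]/\pp_{i-1}$ and then reduce modulo $\pp_i$. The case $i=h$ states that $c_{b^*}\in\pp$.
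\end{proof}

\begin{lemma}\label{lem:degree}
If $\Lambda$ and $L$ have the same characteristic, then $e\le D$. If $\Lambda=\ZZ$ and $L$ has characteristic $p>0$, then $e\log p\le(\nu+1)D\log n$.
\end{lemma}

\begin{proof}
Let $\omega_i$ be the weight of $F_i$, and choose monomials $u_1,\dots,u_e$ that form a basis of $L$ over $\Bbbk(z)$. For a parameter $N\to\infty$, consider the polynomials
\begin{equation}\label{eq:family}
u_a\,z^c\,F^b\qquad\text{with}\quad |c|+\sum_i\omega_ib_i\le N .
\end{equation}
Their number is at least $(1-o(1))\,eN^{\tau+h}/((\tau+h)!\,D)$. They have degree at most $N+O(1)$, and so together they involve at most $(1+o(1))N^\nu/\nu!$ monomials. The images of the $u_az^c$ in $L$ are linearly independent over $\Bbbk$.

In the first case, Lemma~\ref{lem:chain} therefore shows that the polynomials \eqref{eq:family} are linearly independent over $\Lambda$. Since $\tau+h=\nu$, we obtain $e\le D$.

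In the second case, the same lemma shows that their linear combinations with coefficients in $\{0,\dots,p-1\}$ are pairwise distinct. Each combination has coefficients of absolute value at most $N^{O(1)}n^N$. Since $\tau+h=\nu+1$, comparing the two counts gives
\[
\frac{eN^{\nu+1}}{(\nu+1)!\,D}\log p\le(1+o(1))\frac{N^\nu}{\nu!}\,N\log n. \qedhere
\]
\end{proof}

\subsection{Specialising to a small field}

\begin{lemma}\label{lem:specialise}
Suppose that $\Lambda$ and $L$ have the same characteristic. There is a non-zero $a\in\Lambda[z]$ of degree $2^{O(n^3)}$, whose coefficients have $2^{O(n^3)}$ bits if $\Lambda=\ZZ$, with the following property. If $K_0$ is finite or equal to $\QQ$, and $\psi\colon\Lambda[z]\to K_0$ is a homomorphism with $\psi(a)\neq0$, then $M$ is realisable over an extension of $K_0$ of degree at most $e$.
\end{lemma}

\begin{proof}
Put $E=2((\nu+1)\omega_0)^\nu=2^{O(n^3)}$, and let $x_j$ be a variable that does not occur in $z$. There are $E^{\nu+1}$ products $z^cx_j^{\,i}F^b$ with all exponents less than $E$. They have degree less than $(\nu+1)\omega_0E$, and so together they involve at most $E^{\nu+1}/2$ monomials. Hence they satisfy a non-trivial linear relation over $\Lambda$. If $\Lambda=\ZZ$, Siegel's lemma gives such a relation with coefficients of absolute value at most $E^{\nu+1}n^{\nu\omega_0E}$.

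By Lemma~\ref{lem:chain}, the coefficient of some $F^b$ in this relation is a non-zero polynomial $Q_j(z,x_j)\in\pp$. It has positive degree in $x_j$, because $z$ is algebraically independent in $L$. Let $a$ be the product, over all such $j$, of the leading coefficients of the $Q_j$ with respect to $x_j$. Then $a$ satisfies the stated bounds, and $R=(\Lambda[x]/\pp)[1/a]$ is a finite extension of the normal domain $R_0=\Lambda[z,1/a]$.

Let $\qq$ be the kernel of $\psi$ on $R_0$, and let $K_0'\subseteq K_0$ be its residue field. Let $K_1$ be the quotient of the localisation $R_\qq$ by a maximal ideal. Then $\Fcal$ has a zero over $K_1$. As $K_0'$ is perfect, the finite extension $K_1/K_0'$ is generated by the image of a single element of $R_\qq$. The minimal polynomial of this element over $\Bbbk(z)$ has degree at most $e$, and by normality its coefficients lie in $(R_0)_\qq$. Thus $[K_1:K_0']\le e$, and a compositum of $K_0$ and $K_1$ is the required field.
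\end{proof}

\begin{proposition}\label{prop:upper}
For $\mu\ge1$, both $\log\log f(n,r)$ and $\log\delta_p(n,r)$ are at most $rs\log\mu+O(n)$.
\end{proposition}

\begin{proof}
Suppose first that $M$ is realisable in characteristic zero. Then we may take $\Lambda=\ZZ$ and $\pp\cap\ZZ=0$, so that $e\le D$. Evaluating $z$ at a rational point where $a\ne0$ gives $\delta_0(M)\le D$. A non-zero coefficient of $a$ has $2^{O(n^3)}$ prime factors, so $a$ remains non-zero modulo some prime of size $2^{O(n^3)}$. It then takes a non-zero value over a field $K_0$ of order $2^{O(n^3)}$. Hence $\log f(M)=O(n^3D)$.

Suppose next that $M$ is realisable in characteristic $p>0$. Take $\Lambda=\FF_p$, and let $K_0$ be the smallest extension of $\FF_p$ with more than $\deg a$ elements. It has degree $O(n^3)$ and order at most $p\,2^{O(n^3)}$. Therefore $\delta_p(M)=O(n^3D)$ and
\begin{equation}\label{eq:fM}
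\log f(M)\le e\log p+O(n^3D).
\end{equation}

Finally, suppose that $M$ is realisable, but not in characteristic zero. Then a minimal prime of $\ZZ[x]$ over $\Fcal$ contains a prime number $p$. Its image in $\FF_p[x]$ is minimal over $\Fcal$ and has the same field $L$. Applying \eqref{eq:fM} to this image, and using the second part of Lemma~\ref{lem:degree}, we again obtain $\log f(M)=O(n^3D)$.
\end{proof}

\subsection{Real realisations}

For polytopes we need a real point. The proof below is an instance of the critical point method; see \cite{bpr}.

\begin{proposition}\label{prop:realupper}
We have $\delta_{\mathrm{pol}}(n)\le(n+1)^{n^2/4}$.
\end{proposition}

\begin{proof}
Let $P$ be a polytope with $n$ vertices that is not a simplex. After a linear change of coordinates, the cone over $P$ is generated by the columns of a real matrix $(I_r\mid A)$. If the minors of $A^*$ have the same signs as those of $A$, then $(I_r\mid A^*)$ generates a pointed cone with the same face lattice. Cutting this cone by a rational hyperplane realises $P$ over the field generated by the entries of $A^*$. It suffices to find such an $A^*$ for which this field has degree at most $(2\mu+1)^{rs}$.

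Let $Q(X)$ be the sum of the squares of the minors that vanish at $A$. Choose a rational matrix $B$ close to $A$, and put $H(X)=\sum_{i,j}(X_{ij}-B_{ij})^{2\mu+2}$. For $\varepsilon>0$, let $A_\varepsilon$ minimise $Q+\varepsilon H$. Then $H(A_\varepsilon)\le H(A)$ and $Q(A_\varepsilon)\le\varepsilon H(A)$. Thus $A_\varepsilon$ has a limit point $A^*$ as $\varepsilon\to0$, with $Q(A^*)=0$ and $H(A^*)\le H(A)$. If $B$ is close enough to $A$, then so is $A^*$, and its minors have the required signs.

Since $\deg Q\le2\mu$, the quotient of $\QQ[\varepsilon^{\pm1}][X]$ by the partial derivatives of $Q+\varepsilon H$ is spanned over $\QQ[\varepsilon^{\pm1}]$ by the $(2\mu+1)^{rs}$ monomials with all exponents at most $2\mu$. Let $\lambda$ be a rational linear form. By the Cayley--Hamilton theorem, there is a non-zero $\chi\in\QQ[\varepsilon,y]$, of degree at most $(2\mu+1)^{rs}$ in $y$, such that $\chi(\varepsilon,\lambda(A_\varepsilon))=0$ for all $\varepsilon>0$. We may assume that $\varepsilon$ does not divide $\chi$. Then $\lambda(A^*)$ is a root of the non-zero polynomial $\chi(0,y)$. As $\lambda$ was arbitrary, the primitive element theorem gives the bound.
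\end{proof}

\section{Writing polynomials as minors}\label{sec:minors}

For a non-empty set $R$ of variables, put $\lambda_R=-\sum_{x\in R}x$.

\begin{definition}
A polynomial is \emph{$q$-admissible} if it has the form $c+\Pi_1$ or $c+\Pi_1+\Pi_2$, where $c\in\{0,1\}$, each $\Pi_i$ is a non-empty product of forms $\lambda_R$ with $|R|\le q$, and all the sets $R$ that occur are pairwise disjoint.
\end{definition}

We first write an admissible polynomial as a sparse determinant, using Valiant's encoding of formulas by paths \cite{valiant79}.

\begin{lemma}\label{lem:abp}
Let $\Phi$ be a $q$-admissible polynomial in $j$ variables. Then $\Phi=\pm\det(Z+P)$ for square matrices $Z,P$ of order at most $3j+2$ such that:
\begin{enumerate}[label=(\roman*),noitemsep]
\item the non-zero entries of $Z$ are the $j$ variables, each occurring once, in distinct rows and columns;
\item $P$ has entries in $\{0,\pm1\}$, with at most $2q+2$ non-zero entries in each row and column.
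\end{enumerate}
Given a real zero $\xi$ of $\Phi$, we can also arrange that $Z(\xi)+P$ has a non-zero left kernel vector which is non-negative on the rows containing variables.
\end{lemma}

\begin{proof}
We build an acyclic weighted digraph with a source and a sink. For each product $\lambda_{R_1}\cdots\lambda_{R_a}$ in $\Phi$, take vertices $v_0,\dots,v_a$, where $v_0$ is the source, $v_a$ is the sink and the others are new. For each $x\in R_i$, add a path of length three from $v_{i-1}$ to $v_i$, with two new vertices and with weights $1,x,1$. If $c=1$, add a path of length two with unit weights from the source to the sink. There are at most $3j+3$ vertices.

Let $G$ be the sum of the identity and the weighted adjacency matrix. Then $\det G=1$. The entry of $G^{-1}$ indexed by the source and the sink is the sum, over all paths between them, of $(-1)^{\text{length}}$ times the product of the weights. This sum is $\Phi$. By Cramer's rule, deleting the row of the sink and the column of the source from $G$ leaves a matrix $Z+P$ with determinant $\pm\Phi$, and (i) and (ii) hold.

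Now let $\alpha\ne0$ be a left kernel vector of $Z(\xi)+P$. For each variable in whose row $\alpha$ is negative, multiply its row and its column by $-1$. This preserves $Z$, the determinant and (ii), and it changes the sign of the corresponding entry of the kernel vector.
\end{proof}

Next we show that every possible $P$ is a Schur complement within one fixed matrix of nearly linear size. The use of a routing network for this purpose is modelled on universal circuits \cite{valiant76}.

\begin{lemma}\label{lem:router}
For all $k\ge2$ and $\Delta\ge1$, there are a set $V$ of size $O(\Delta k\log k)$ and $0/1$ matrices $B$, $C$, $W$, indexed by $[k]\times V$, $V\times[k]$ and $V\times V$ respectively, with the following property. Let $P$ be a $k\times k$ matrix with entries in $\{0,\pm1\}$ and at most $\Delta$ non-zero entries in each row and column. Then there is a set $U\subseteq V$ such that
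\[
\det W_{U,U}=1\qquad\text{and}\qquad -B_{[k],U}\,W_{U,U}^{-1}\,C_{U,[k]}=P .
\]
\end{lemma}

\begin{proof}
Subdivide every arc of the network in Theorem~\ref{thm:benes} once, so that all paths from inputs to outputs have even length. Take $2\Delta$ disjoint copies of the result. In $\Delta$ of them, place a new input in front of each old one, joined to it by an arc, so that these paths have odd length. Let $V$ be the set of all vertices, and let $W$ be the sum of the identity and the adjacency matrix. Put $B_{iv}=1$ exactly when $v$ is input $i$ of some copy, and $C_{vj}=1$ exactly when $v$ is output $j$ of some copy.

By K\"onig's edge-colouring theorem, the positive entries of $P$ can be partitioned into $\Delta$ partial permutations, and so can the negative entries. Route the former through the odd copies and the latter through the even copies, along vertex-disjoint paths. Let $U$ be the set of vertices on these paths. Because of the subdivision, $U$ induces no further arcs. Hence $\det W_{U,U}=1$, and the $(i,j)$ entry of $B_{[k],U}W_{U,U}^{-1}C_{U,[k]}$ is the sum of $(-1)^{\text{length}}$ over the chosen paths from an input $i$ to an output $j$. This sum is $-P_{ij}$.
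\end{proof}

Suppose that the rows and the columns of a matrix are coloured. We call a diagonal \emph{rainbow} if its rows have distinct colours and its columns have distinct colours. In the next result, the size of the border does not depend on the size of $X$.

\begin{proposition}\label{prop:border}
Let $X$ be a matrix of zeros and distinct variables whose rows and columns are coloured by $[k]$, where $k\ge2$. One can append $O(qk\log k)$ rows and columns to $X$, with all new entries in $\{0,1\}$, so that the resulting matrix $X^+$ has the following property.

Let $\Phi$ be a $q$-admissible polynomial whose variables form a rainbow diagonal $S$ of $X$. Then $\pm\Phi$ is the determinant of a submatrix of $X^+$ that uses no rows or columns of $X$ other than those of $S$. Given a real zero $\xi$ of $\Phi$, this submatrix can be chosen so that at $\xi$ it has a non-zero left kernel vector which is non-negative on the rows of $X$.
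\end{proposition}

\begin{proof}
Append $2k+2$ zero rows and $2k+2$ zero columns to $X$, one of each colour $k+1,\dots,3k+2$, and call the result $\overline X$. Apply Lemma~\ref{lem:router} with $3k+2$ in place of $k$ and with $\Delta=2q+2$. Put
\[
X^+=\begin{pmatrix}\overline X&\overline B\\ \overline C&W\end{pmatrix},
\]
where each row of $\overline X$ of colour $i$ is continued by row $i$ of $B$, and each column of colour $j$ is continued by column $j$ of $C$.

Let $Z,P$ be given by Lemma~\ref{lem:abp}. Since $S$ is a diagonal, we can identify $Z$ with a submatrix $\overline X_{I,J}$, up to the order of rows and columns. Here $I$ consists of the rows of $S$ and at most $2|S|+2\le 2k+2$ of the new zero rows, and similarly for $J$. The rows in $I$ have distinct colours, as do the columns in $J$. We may therefore index $P$ by colours and extend it by zeros to a matrix of order $3k+2$. For the corresponding set $U$, the Schur complement of $W_{U,U}$ in $X^+_{I\cup U,\,J\cup U}$ is $Z+P$. So this submatrix has determinant $\pm\Phi$, and each left kernel vector of $Z(\xi)+P$ extends to a left kernel vector of the submatrix at $\xi$.
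\end{proof}

\section{Matroids that need large fields}\label{sec:tower}

Fix a prime $p$ and an integer $t\ge2$. In this section and the next, asymptotic notation refers to $\mu\to\infty$ with $p$ and $t$ fixed, and is uniform in $\max(r,s)$.

\subsection{The template}\label{subsec:template}

Let $q$ be the largest power of $p$ with $q^{t+4}\le\mu$, and put $m=q^t$. Apply Theorem~\ref{thm:ams} with $\varepsilon=1/(t+2)$ and $k=\Theta(q^{t+2})$. The adjacency matrix of the resulting graph has $(1-o(1))k^2$ non-zero entries, partitioned into $O(kq)$ diagonals. Cut each diagonal into \emph{blocks} of exactly $m$ entries, and replace the leftover entries by zeros. This loses only $O(kqm)=o(k^2)$ entries. A \emph{tile} is a copy of this $k\times k$ matrix in which the entries of the blocks are new variables.

Let
\[
X=\begin{pmatrix}X_0&0\\0&X_1\end{pmatrix},
\]
where $X_0$ is a $\rho\times\sigma$ array of tiles, and $X_1$ has $\lceil r/\sqrt m\rceil$ rows and $\lceil s/\sqrt m\rceil$ columns. Let $N$ be the total number of blocks in $X_0$. The matrix $X_1$ contains \emph{link variables} $u_1,\dots,u_{N-1}$, and its other entries are zero. Colour each row and column of $X_0$ by its position within its tile, and give all rows and columns of $X_1$ the colour $k+1$. Then any block, together with any one link variable, is a rainbow diagonal of $X$.

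Proposition~\ref{prop:border} appends $O(q^{t+3}\log q)=o(\mu)$ rows and columns to $X$. Choose $\rho$ and $\sigma$ as large as possible subject to $X^+$ having fewer than $r$ rows and fewer than $s$ columns. Then
\begin{equation}\label{eq:sizes}
\rho k=(1-o(1))\,r,\qquad \sigma k=(1-o(1))\,s,\qquad Nm=(1-o(1))\,rs .
\end{equation}
Since $N\le rs/m$, there is room in $X_1$ for the link variables. Pad $X^+$ with zeros to size $(r-1)\times(s-1)$, and add a first row and column of ones. This gives an $r\times s$ template $T$.

\subsection{The equations}\label{subsec:equations}

Put $\ell=7$ and $\varphi(y)=y^3+y+1$ if $p=2$, and put $\ell=2$ and $\varphi(y)=y+1$ if $p$ is odd. In both cases, every root of $\varphi$ in characteristic $p$ has multiplicative order $\ell$. Let $d$ be the largest power of $\ell$ with $d\le q^{t-1}$. Then
\begin{equation}\label{eq:d}
\log d=(\gamma_t-o(1))\log\mu,\qquad\text{where}\quad\gamma_t=\frac{t-1}{t+4}.
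\end{equation}

Let $\kappa=\dim\mathcal C(t,q)$, so that $\kappa=(1-o(1))m$ by Lemma~\ref{lem:code}. Choose $m-\kappa$ \emph{basic} lines of $\FF_q^t$ whose sums define $\mathcal C(t,q)$. Choose also points $P_1,\dots,P_\kappa$ such that evaluation at these points is a bijection $\mathcal C(t,q)\to\FF_p^\kappa$.

Index the variables of block $b\in[N]$ as $x_{b,P}$, for $P\in\FF_q^t$. For a line $L$ through $P_i$, put
\[
Y_{b,i,L}=-\sum_{P\in L\setminus\{P_i\}}x_{b,P}.
\]
For each $i\in[\kappa]$, choose a set $\mathcal L_i$ of $d$ lines through $P_i$. If $i\ge2$, choose them to avoid $P_{i-1}$; this is possible since more than $d$ lines pass through $P_i$. Let $\Ecal$ consist of the following integer polynomials:
\begin{enumerate}[label=(E\arabic*)]
\item $-\sum_{P\in L}x_{b,P}$, for each $b\in[N]$ and each basic line $L$;
\item $Y_{1,1,L_1}Y_{1,1,L_2}Y_{1,1,L_3}+Y_{1,1,L_4}+1$ if $p=2$, or $Y_{1,1,L_1}+1$ if $p$ is odd, where $L_1,\dots,L_4$ are fixed distinct lines through $P_1$;
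\item $\prod_{L\in\mathcal L_i}Y_{b,i,L}-x_{b,P_{i-1}}$, for $b\in[N]$ and $2\le i\le\kappa$;
\item $Y_{b,\kappa,L_0}-u_b$, for $b\in[N-1]$, where $L_0$ is a fixed line through $P_\kappa$;
\item $\prod_{L\in\mathcal L_1}Y_{b+1,1,L}-u_b$, for $b\in[N-1]$.
\end{enumerate}
Two lines through a point have no other common point, and $-x=\lambda_{\{x\}}$. So each of these polynomials is $q$-admissible. Each involves one block and at most one link variable. By Proposition~\ref{prop:border}, $\Ecal$ is a system of minors of $T$. It has $Nm+N-1$ members, which is also the number of variables.

\begin{proposition}\label{prop:charp}
The system $\Ecal$ has a zero over $\overline{\FF}_p$. If it has a zero over $\FF_{p^e}$, then
\[
\log e\ge(\gamma_t-o(1))\,rs\log\mu .
\]
Moreover, the top-degree forms of the members of $\Ecal$ have no common non-trivial zero over $\overline{\FF}_p$.
\end{proposition}

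\begin{proof}
Work over a field of characteristic $p$. The equations (E1) say that each block sums to zero on every line. The values $x_{b,P_i}$ can then be chosen freely, they determine the blocks, and $Y_{b,i,L}=x_{b,P_i}$ for every line $L$ through $P_i$. List these values, in lexicographic order of $(b,i)$, as $y_1,\dots,y_{N\kappa}$. The equations (E4) determine the link variables, and the remaining equations become
\[
\varphi(y_1)=0,\qquad y_{j+1}^{\,d}=y_j\quad(1\le j<N\kappa).
\]
These have a solution over $\overline{\FF}_p$. In any solution, $y_1$ has order $\ell$. As $d$ is a power of $\ell$, it follows that $y_{N\kappa}$ has order $\ell d^{N\kappa-1}$.

Suppose that the solution lies in $\FF_{p^e}$, and put $\pi=p^{2(\ell-1)}$. Then $d^{N\kappa-1}$ divides $p^e-1$, and hence $\pi^e-1$. We have $\pi\equiv1\pmod\ell$, and $\pi\equiv1\pmod4$ if $\ell=2$. So the $\ell$-adic valuations satisfy $v_\ell(\pi^e-1)=v_\ell(\pi-1)+v_\ell(e)$. Therefore $e\ge d^{N\kappa-1}/\pi$, and the bound follows from \eqref{eq:sizes}, \eqref{eq:d} and $\kappa=(1-o(1))m$.

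Finally, (E1) and (E4) are homogeneous. On the zeros of (E1), the top-degree forms of (E2), (E3) and (E5) are powers of $y_1,\dots,y_{N\kappa}$. If these all vanish, then so does every block, and then so does every link variable.
\end{proof}

In characteristic zero, the basic lines need not imply the other line sums, so $\Ecal$ need not describe a tower of radicals. Nevertheless, the last part of Proposition~\ref{prop:charp} controls all of its zeros.

\begin{proposition}\label{prop:char0}
Let $p=2$. Then $\Ecal$ has finitely many complex zeros, and at least one of them is real. If $\Ecal$ has a zero over a number field $K$, then
\[
\log\,[K:\QQ]\ge(\gamma_t-o(1))\,rs\log\mu .
\]
\end{proposition}

\begin{proof}
Let $\xi$ be a zero over a number field $K$, and fix a prime of $K$ above $2$. Suppose that $\xi$ is not integral at this prime. Dividing $\xi$ by a coordinate of least valuation and reducing, we obtain a non-trivial zero of the top-degree forms in characteristic $2$. This contradicts Proposition~\ref{prop:charp}. Hence $\xi$ reduces to a zero of $\Ecal$ over the residue field, whose degree is at most $[K:\QQ]$. The bound now follows from Proposition~\ref{prop:charp}.

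The same reduction shows that the top-degree forms have no non-trivial zero over $\overline\QQ$, and hence none over $\CC$. The homogenised system thus defines a projective variety that misses the hyperplane at infinity, and so is finite. By B\'ezout's theorem, the number of zeros, counted with multiplicity, is the product of the degrees. Each degree is $1$, $3$ or a power of $7$, so this number is odd. Complex conjugation therefore fixes some zero.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The upper bound is Proposition~\ref{prop:upper}, since $n\le 2rs/\mu$. For the lower bound in characteristic $p>0$, let $\xi$ be a zero of $\Ecal$ over $\overline\FF_p$. In characteristic zero, use the construction for the prime $2$ and let $\xi$ be a real zero. The matroid $M(T(\xi))$ has rank $r$ and $n$ elements. By Lemma~\ref{lem:force}, $\Ecal$ has a zero over every field that realises it. Propositions~\ref{prop:charp} and~\ref{prop:char0} give $\log\delta_p(n,r)\ge(\gamma_t-o(1))\,rs\log\mu$. This holds for every $t$, and $\gamma_t\to1$ as $t\to\infty$.
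\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The upper bound on $f(n,r)$ is Proposition~\ref{prop:upper}. For the lower bound, take a matroid attaining $\delta_2(n-7,r-3)$ and form its direct sum with the Fano matroid. The sum has rank $r$ and $n$ elements, and it is realisable in characteristic $2$ and in no other. Hence $\log f(n,r)\ge\delta_2(n-7,r-3)$, and Theorem~\ref{thm:B} applies.

For the statement about $f(n)$, take $r=\lfloor n/2\rfloor$ in the lower bound. For the upper bound, note that $rs\log\mu\le\frac14n^2\log n$ when $\mu\ge1$, and that $f(n,r)=2$ when $\mu=0$.
\end{proof}

The \emph{realisation space} of a rank-$r$ matroid $M$ on $n$ elements is the set $\Gamma_M\subseteq\CC^{r\times n}$ of all its complex realisations.

\begin{corollary}\label{cor:components}
As $\mu\to\infty$, the largest number of irreducible components of $\Gamma_M$, over all matroids $M$ of rank $r$ on $n$ elements, is $\mu^{(1+o(1))rs}$.
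\end{corollary}

\begin{proof}
The space $\Gamma_M$ is the product of $\mathrm{GL}_r(\CC)$ and an open subset of a subvariety of $\CC^{rs}$ defined by polynomials of degree at most $\mu$. By the B\'ezout inequality \cite{heintz}, it has at most $\mu^{rs}$ components. Conversely, let $M=M(T(\xi))$ for a complex zero $\xi$ as in Proposition~\ref{prop:char0}. The normalisation in Lemma~\ref{lem:force} is a morphism from $\Gamma_M$ to the finite set of zeros of $\Ecal$. Its image contains all $[\QQ(\xi):\QQ]$ conjugates of $\xi$, so $\Gamma_M$ has at least this many components. Now let $t\to\infty$.
\end{proof}

Bell, Funk, Kim and Mayhew also study the maximum $c(n)$, over all realisable matroids on $n$ elements, of the least positive characteristic in which the matroid is realisable. They prove that $\log\log c(n)\le n^5$. Since $c(n)\le f(n)$, Theorem~\ref{thm:A} improves this bound. Our extremal matroids have small characteristic, however, and we leave the following question open.

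\begin{question}
Is $\log c(n)$ bounded by a polynomial in $n$?
\end{question}

\section{Polytopes that need large fields}\label{sec:polytopes}

\subsection{Partial Lawrence liftings}

The face lattice of a polytope records only the non-negative affine functions on its vertices. The Lawrence construction recovers the sign of a function at a point by doubling that point. We need the version in which only some of the points are doubled.

\begin{lemma}\label{lem:lawrence}
Let $E$ and $Q$ be disjoint non-empty finite sets, and let $L\subseteq\RR^{E\cup Q}$ be a linear subspace such that:
\begin{enumerate}[label=(\roman*),noitemsep]
\item for each $e\in E$, some vector of $L$ vanishes at $e$ and is positive on $E\setminus\{e\}$;
\item for each $e\in Q$, the vectors of $L$ that are positive on $E$ take both signs at $e$.
\end{enumerate}
Then there is a polytope $P$ with $|E|+2|Q|$ vertices with the following property. If $P$ can be realised over a field $K\subseteq\RR$, then there is a subspace $L'\subseteq\RR^{E\cup Q}$, defined over $K$ and with $\dim L'=\dim L$, such that every vector of $L$ that is non-negative on $E$ has the same signs as some vector of $L'$.
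\end{lemma}

\begin{proof}
Let $\widehat E=E\cup\{e^+,e^-:e\in Q\}$. Define $\pi\colon\RR^{\widehat E}\to\RR^{E\cup Q}$ by keeping the coordinates in $E$ and putting $\pi(z)_e=z_{e^+}-z_{e^-}$ for $e\in Q$. Its kernel is spanned by the indicator vectors of the pairs $\{e^+,e^-\}$. Put $\widehat L=\pi^{-1}(L)$.

By (i) and (ii), $\widehat L$ contains a positive vector, and every singleton of $\widehat E$ is the zero set of a non-negative vector of $\widehat L$. The coordinate functionals on $\widehat L$ therefore generate the cone over a polytope $P$ with vertex set $\widehat E$. Its faces are the zero sets of the non-negative vectors of $\widehat L$.

Given a realisation of $P$ over $K$, let $\widehat L'\subseteq\RR^{\widehat E}$ be the space of affine functions on its vertices. This space is defined over $K$. It has the same dimension as $\widehat L$, and its non-negative vectors have the same supports. In particular, for each $e\in Q$ it contains a non-negative vector with support $\{e^+,e^-\}$, which can be chosen over $K$. After scaling coordinates by positive elements of $K$, we may thus assume that $\ker\pi\subseteq\widehat L'$. Then $L'=\pi(\widehat L')$ has the same dimension as $L$.

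Let $v\in L$ be non-negative on $E$. Lift it to the non-negative vector $z\in\widehat L$ with $z_{e^\pm}=\max(\pm v_e,0)$. If $z'\in\widehat L'$ is non-negative and has the same support as $z$, then $\pi(z')$ has the same signs as $v$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

Take $p=2$ and $r=s$, and let $T$ and $\Ecal$ be as in Sections~\ref{subsec:template} and~\ref{subsec:equations}. Put $A=T(\xi)$, where $\xi$ is a real zero of $\Ecal$.

\begin{proposition}\label{prop:polytope}
There is a polytope $P$ with $(2+o(1))r$ vertices such that $\Ecal$ has a zero over every field $K\subseteq\RR$ over which $P$ can be realised.
\end{proposition}

\begin{proof}
Let $R$ and $C$ be the sets of rows and columns of $A$. Let $R_0\subseteq R$ and $C_0\subseteq C$ be those of the array of tiles $X_0$. The set $C_0$ is partitioned into $\sigma$ \emph{strips}, one for each column of tiles, and also into $k$ colour classes. Each strip meets each colour class in exactly one column. Let $\Gcal$ be the family of all strips and colour classes, and let $H$ be its $\Gcal\times C$ incidence matrix. We will use the following covering property.
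\begin{itemize}
\item[$(*)$] If $J\subseteq C$ and $J\cap C_0$ lies within one strip, then each $j\in C_0\setminus J$ belongs to a member of $\Gcal$ that is disjoint from $J$.
\end{itemize}
Indeed, if the strip of $j$ meets $J$, then the colour class of $j$ does not. Now put
\[
L=\big\{(\alpha,\ \beta,\ \alpha A+\beta H)\ :\ \alpha\in\RR^R,\ \beta\in\RR^{\Gcal}\big\}\subseteq\RR^{R\cup\Gcal\cup C},
\]
and let $E=R_0\cup\Gcal\cup C_0$ and $Q=(R\setminus R_0)\cup(C\setminus C_0)$. By \eqref{eq:sizes}, and since $|\Gcal|=\sigma+k=o(r)$, we have $|E|+2|Q|=(2+o(1))r$. The first row and the first column of $A$ belong to $Q$.

We check the hypotheses of Lemma~\ref{lem:lawrence}. In each case, unless stated otherwise, $\alpha$ equals $1$ on $R_0$ and $0$ elsewhere, and the entries of $\beta$ are taken sufficiently large once $\alpha$ has been chosen. For $e\in R_0$, take $\alpha_e=0$. For $e\in\Gcal$, take $\beta_e=0$; every column of $C_0$ is still covered by another member of $\Gcal$. For $e\in C_0$, take $\beta$ equal to $1$ on the two members containing $e$, choose $\alpha_1$ so that coordinate $e$ vanishes, and apply $(*)$ with $J=\{e\}$. This proves (i). For (ii), we can prescribe the sign at a row $e\in Q$ through $\alpha_e$, and at a column $e\in Q$ through $\alpha_1$.

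Let $P$ be the polytope given by the lemma, and let $L'$ arise from a realisation over $K$. We compare $L'$ with $L$ on two kinds of vectors that are non-negative on $E$. In the first kind, $\alpha=0$ and $\beta$ is a unit vector. In the second, $\alpha$ is a unit vector and $\beta$ is large. The corresponding vectors of $L'$ show that $L'$ projects onto $\RR^{R\cup\Gcal}$. Since $\dim L'=\dim L$, we obtain
\[
L'=\big\{(\alpha,\ \beta,\ \alpha A'+\beta H')\ :\ \alpha\in\RR^R,\ \beta\in\RR^{\Gcal}\big\}
\]
for matrices $A',H'$ over $K$. The vectors of the first kind show that $H'$ has the same support as $H$. In particular, the first column of $H'$ is zero, and so the vectors of the second kind show that the first column of $A'$ is positive. Taking $\alpha$ to be the first unit vector and $\beta=0$ shows that the first row of $A'$ is positive. Thus $A'$ satisfies condition (i) of Lemma~\ref{lem:force}.

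Call a square submatrix $A_{I,J}$ \emph{visible} if $J\cap C_0$ lies within one strip and $A_{I,J}$ has a left kernel vector $\alpha\neq0$ that is non-negative on $R_0$. We claim that $A'_{I,J}$ is then singular. Extend $\alpha$ by zeros. Let $\beta$ be zero on the members of $\Gcal$ that meet $J$, and large on the others. The resulting vector of $L$ vanishes on $J$, and by $(*)$ it is non-negative on $E$. Let $(\alpha',\beta',\alpha'A'+\beta'H')\in L'$ have the same signs. Then $\alpha'$ is non-zero and supported on $I$, and $\beta'H'$ vanishes on $J$. Hence $\alpha'A'$ vanishes on $J$, which proves the claim.

If $T_{ij}=0$, then the $1\times1$ submatrix $A_{ij}$ is visible. If $T_{ij}=1$ with $i,j\ne1$, then $A_{\{1,i\},\{1,j\}}$ is visible, with $\alpha_i=1$ and $\alpha_1=-1$. Finally, each $\Phi\in\Ecal$ involves a single tile. By the last part of Proposition~\ref{prop:border}, $\pm\Phi$ is the determinant of a submatrix of $T$ that is visible in $A$. So conditions (ii) and (iii) of Lemma~\ref{lem:force} also hold, and $\Ecal$ has a zero over $K$.
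\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The upper bound is Proposition~\ref{prop:realupper}. For the lower bound, fix $t\ge2$ and $0<\eta<\frac12$, and put $r=\lfloor(\frac12-\eta)n\rfloor$. For large $n$, the polytope $P$ of Proposition~\ref{prop:polytope} has at most $n$ vertices. An iterated pyramid over $P$ has exactly $n$ vertices, and any realisation of it contains a realisation of $P$ as a face. By Proposition~\ref{prop:char0},
\[
\log\delta_{\mathrm{pol}}(n)\ge(\gamma_t-o(1))\Big(\frac12-\eta\Big)^2n^2\log n .
\]
Letting $t\to\infty$ and $\eta\to0$ completes the proof.
\end{proof}

\end{document}
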